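# A counting proof of the extremal asymptotics for stationary Gaussian storage models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all four main theorems of Dębicki and Liu on the supremum and infimum of a Gaussian storage process. One pathwise counting inequality replaces every estimate for the joint tail of two suprema. The three scaling regimes are treated together, and the result holds for a wider range of time horizons.

## 1. The theorem and its background

Let $X$ be a centered continuous Gaussian process with stationary increments and $X(0)=0$. Its variance function $\sigma^2$ satisfies the assumptions of [DL]:

* **AI.** $\sigma^2$ is positive and $C^2$ on $(0,\infty)$, and regularly varying at $\infty$ with index $2\alpha\in(0,2)$. Its first two derivatives are ultimately monotone.
* **AII.** $\sigma^2$ is regularly varying at $0$ with index $2\alpha_0\in(0,2]$.

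Fix $c>0$ and $\beta>\alpha$. (The condition $\beta>\alpha/2$ in [DL] is a misprint: the constants there require $\beta>\alpha$.) Put
$$Q(t)=\sup_{s\ge t}\big(X(s)-X(t)-c(s-t)^\beta\big),$$
$$\psi^{\sup}=\mathbb P\Big(\sup_{[0,T_u]}Q>u\Big),\qquad \psi^{\inf}=\mathbb P\Big(\inf_{[0,T_u]}Q>u\Big).$$
As in [DL], assume that $\varphi=\lim_{u\to\infty}\sigma^2(u^{1/\beta})/u$ exists in $[0,\infty]$. Define
$$\kappa=\frac{\alpha}{\beta-\alpha},\qquad \lambda=\alpha(\beta-\alpha),\qquad \tau^*=(\kappa/c)^{1/\beta},\qquad n=\tau^*u^{1/\beta},$$
$$b(\tau)=\frac{u(1+\kappa\tau^\beta)}{\sigma(n\tau)},\qquad m=\inf_{\tau>0}b(\tau),\qquad \omega_u=\frac{\sqrt2\,\sigma^2(n)}{(1+\kappa)u}.$$
Then $\omega_u\to\omega:=\sqrt2\varphi(\tau^*)^{2\alpha}/(1+\kappa)$. The time scale $\Delta$ and the limit process $V$ are as follows.

| Regime | $\Delta$ | $V$ |
|---|---|---|
| $\varphi=0$ | $\overleftarrow\sigma(\omega_u)$ | $B_{\alpha_0}$ |
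| $0<\varphi<\infty$ | $1$ | $X/\omega$ |
| $\varphi=\infty$ | $\overleftarrow\sigma(\omega_u)$ | $B_\alpha$ |

Here $\overleftarrow\sigma$ is the generalized inverse and $B_H$ is standard fractional Brownian motion, with $B_1(t)=tB_1(1)$. Write $\sigma_V^2(t)=\operatorname{Var}V(|t|)$ and $W=\sqrt2V-\sigma_V^2$. For nonempty compact $I\subset[0,\infty)$, let
$$\mathcal H(I)=\mathbb E e^{\max_I W},\qquad \mathcal H^{\inf}(I)=\mathbb E e^{\min_I W}.$$
Finally, with $\Psi$ the standard normal tail, put
$$R=\frac{T_u}{\Delta},\qquad M=\sqrt{\frac{2\pi}{\lambda}}\;\frac{n}{\Delta\, b(1)}\,\Psi(m).$$

**Theorem.** *The limit $\mathcal H=\lim_{S\to\infty}\mathcal H([0,S])/S$ exists in $(0,\infty)$, and the following hold as $u\to\infty$.*

1. *If $R\to\rho\in[0,\infty)$, then*
$$\psi^{\sup}\sim\mathcal H([0,\rho])\,\mathcal H M,\qquad \psi^{\inf}\sim\mathcal H^{\inf}([0,\rho])\,\mathcal H M.$$
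2. *If $R\to\infty$ and $RM\to0$, then $\psi^{\sup}\sim\mathcal H^2RM$.*

*The condition $RM\to0$ holds whenever $T_u=o(e^{\beta_1(m^*)^2})$ for some $\beta_1\in(0,1/2)$, where $m^*=u(1+\kappa)/(\sigma(u^{1/\beta})(\tau^*)^\alpha)$.*

The constants $A,B$ of [DL] satisfy $A/B=(\tau^*)^2/\lambda$, so
$$M=\sqrt{\frac{2A\pi}{B}}\,\frac{u^{1/\beta-1}\sigma(u^{1/\beta}\tau^*)}{(1+c(\tau^*)^\beta)\Delta}\,\Psi(m).$$
Thus the theorem contains Theorems 3.1–3.4 of [DL]. The case $\rho=0$ is the strong Piterbarg property.

### Previous results

The asymptotics of $\mathbb P(Q(0)>u)$ were obtained by Hüsler and Piterbarg [HP] for fractional Brownian input, and by Dieker [Di] for general input. For fractional Brownian input and $\beta=1$, Piterbarg [P2] treated $\psi^{\sup}$, and Dębicki and Kosiński [DK] treated $\psi^{\inf}$. The general result is due to Dębicki and Liu [DL].

The simplest proof I know is theirs, which uses the double-sum method of [P1]. The later paper [DHL] gives general versions of its local and double-supremum estimates, but citing these would only relocate the work. I have not been able to search the literature.

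### What is new

Cut the $(t,s)$-plane into blocks, and let $\nu$ count the blocks containing an exceedance. We show that both $\psi^{\sup}$ and $\psi^{\inf}$ are first moments, up to an error controlled by $\mathbb E(\nu-1)^+$. We bound this error by
$$(\nu-1)^+\le \#\{\text{cells whose exceedances a grid misses}\}+\#\{\text{pairs of grid exceedances in different blocks}\}.$$
The first term involves one cell at a time. The second involves only bivariate normal probabilities. Compared with [DL]:

* The four sums of joint tails of suprema disappear, together with the four-parameter comparison field, Slepian's inequality and the splitting of adjacent blocks.
* One application of the Borell–TIS inequality replaces the three-region localization. Piterbarg's inequality is not needed.
* The local asymptotics follow from one exact identity, (8) below.
* Dieker's asymptotics and the existence and positivity of $\mathcal H$ are consequences of the proof, rather than inputs.
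* Part 2 holds whenever its right-hand side tends to zero.

Conditioning at one point and approximating by a grid are classical ideas of Pickands [Pi]; see also [LLR, Ch. 12]. Large blocks are used as in [P1].

## 2. Standard tools and scaling

We use the following textbook facts.

**Regular variation** [BGT, §1.5]. If $f$ is regularly varying at $\infty$ with index $p$, then $f(xt)/f(x)\to t^p$ locally uniformly in $t>0$. For each $\epsilon>0$ and all large $x,y$, Potter's bound gives $f(y)/f(x)\le 2\max\{(y/x)^{p+\epsilon},(y/x)^{p-\epsilon}\}$. The same statements hold at $0$.

**Borell–TIS** [AT, Thm 2.1.1]. An a.s. bounded, separable, centered Gaussian field $Y$ with variances at most $s^2$ satisfies $\mathbb P(\sup Y>\mathbb E\sup Y+y)\le e^{-y^2/(2s^2)}$ for $y>0$.

**Hölder families.** Consider continuous centered Gaussian fields on a fixed cube with $Y(0)=0$ and $\mathbb E(Y(z)-Y(z'))^2\le C|z-z'|^\gamma$, for fixed $C,\gamma>0$. Their laws are tight in the uniform topology, by Kolmogorov's criterion. Dudley's bound [AT, Thm 1.3.3] bounds $\mathbb E\sup|Y|$ uniformly. By Borell–TIS, $\mathbb Ee^{p\sup|Y|}$ is then uniformly bounded for each $p$.

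**Normal tails.** The function $e^{y^2/2}\Psi(y)$ is decreasing and asymptotic to $1/(y\sqrt{2\pi})$. Moreover,
$$\frac{\Psi(\ell-y/\ell)}{\Psi(\ell)}\le e^{2|y|}\quad(\ell\ge1),\qquad \frac{\Psi(\ell-y/\ell)}{\Psi(\ell)}\to e^y\quad(\ell\to\infty),\tag{1}$$
the limit being locally uniform in $y$. The inequality holds because the normal hazard rate is at most $2\ell$ on $(-\infty,\ell]$.

Throughout, $u$ is large and $|\cdot|$ is the maximum norm. Two parameters $S,\delta$ appear later and are held fixed as $u\to\infty$. Positive constants $C,c_0$ may change from line to line. They do not depend on $u$, and depend on $S$ or $\delta$ only if subscripted.

Fix $0<\gamma<2\min(\alpha_0,\alpha)$ and $\alpha<\alpha'<\min(1,\beta)$. Potter's bounds at $0$ and $\infty$, with continuity and positivity in between, give
$$\sigma^2(x)\le C(x/y)^\gamma\sigma^2(y)\qquad(0<x\le y).\tag{2}$$
Set
$$v(t)=\frac{\sigma^2(n|t|)}{\sigma^2(n)},\qquad q=\frac\Delta n,\qquad w=m^{-1/3}.$$

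**Lemma 1.**

(a) *$v(t)\to|t|^{2\alpha}$ locally uniformly on $\mathbb R$, and in $C^2$ on compact subsets of $(0,\infty)$. Also $v(t)+t^2|v''(t)|\le Ct^{2\alpha'}$ for $t\ge1$.*

(b) *For $\eta>0$, $\limsup_u\sup_{0<t\le\eta}t^2/v(t)\le(2\eta)^{2-2\alpha}$.*

(c) *$m\sim b(1)\to\infty$, and $b$ has a minimizer $\tau_u\to1$. Uniformly for $|\tau-\tau_u|\le2w$,*
$$b(\tau)^2=m^2\big(1+(\lambda+o(1))(\tau-\tau_u)^2\big).$$
*For $|\tau-\tau_u|\ge w$ we have $b(\tau)^2\ge m^2(1+\lambda w^2/2)$.*

(d) *$m^2v(qt)\to2\sigma_V^2(t)$ locally uniformly. Moreover, $mq\to0$ and $1/q\le Cm^{2/\gamma}$.*

*Proof.* (a) Regular variation gives locally uniform convergence, with (2) covering a neighbourhood of $0$. A monotone derivative lies between the left and right difference quotients. So convergence passes from $v$ to $v'$, and then to $v''$, locally uniformly on $(0,\infty)$. Boundedness of $v''(1)$ says that $|(\sigma^2)''(x)|\le C\sigma^2(x)/x^2$ for large $x$. Potter's bound now gives the last claim.

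(b) Choose an integer $k$ with $kt\in[\eta,2\eta]$. Minkowski's inequality gives $v(kt)\le k^2v(t)$, so $t^2/v(t)\le(kt)^2/v(kt)$. Apply (a).

(c) Since $\alpha<\beta$, we have $b(1)\to\infty$. The function
$$h(\tau)=\frac{1+\kappa\tau^\beta}{(1+\kappa)\tau^\alpha}$$
has its unique minimum at $1$, with $h(1)=1$ and $h''(1)=\lambda$. By (a), $b(1)/b\to1/h$ uniformly on $(0,\infty)$ and in $C^2$ near $1$. Hence $\tau_u\to1$ and $m\sim b(1)$, and Taylor's formula at $\tau_u$ gives the expansion. On a small fixed neighbourhood of $1$ we have $(b^2)''\ge\lambda m^2$. Outside it, $b/m$ exceeds a constant greater than $1$. This gives the lower bound.

(d) We have $b(1)^2v(qt)=2\sigma^2(\Delta|t|)/\omega_u^2$. If $0<\varphi<\infty$, the limit is immediate. Otherwise $\sigma(\Delta)=\omega_u$, and $\Delta\to0$ or $\Delta\to\infty$ according as $\varphi=0$ or $\varphi=\infty$. The limit then follows from regular variation and (2).

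In particular $v(q)\asymp m^{-2}\to0$, which forces $q\to0$ by (2) and (a). Thus $m^2q^2\asymp q^2/v(q)\to0$ by (b). Finally, $m^{-2}\le Cv(q)\le Cq^\gamma$ by (2). ∎

The value of $\varphi$ plays no further role. Lemma 1 gives
$$M\sim\sqrt{2\pi/\lambda}\;\frac{\Psi(m)}{mq},\qquad \Psi(m)=o(M),\qquad M\to0.\tag{3}$$
Since $1/\Delta\le1/q$, it also gives $RM\le CT_um^{4/\gamma}e^{-m^2/2}$. As $m^*\sim b(1)\sim m$, this proves the last sentence of the theorem.

## 3. The excursion set and a two-point bound

For $x=(t,s)$ with $0\le t<s$, define
$$\tau(x)=q(s-t),\qquad Z(x)=\frac{X(\Delta s)-X(\Delta t)}{\sigma(\Delta(s-t))},\qquad \mathcal E=\{x:Z(x)>b(\tau(x))\}.$$
Because $cn^\beta=\kappa u$, we have $Q(\Delta t)>u$ exactly when $(t,s)\in\mathcal E$ for some $s$. Also, $Q$ is a supremum over lags of continuous functions. It is therefore lower semicontinuous and attains its infimum on compact intervals. Hence
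$$\psi^{\sup}=\mathbb P\big(\exists t\in[0,R]\ \exists s:(t,s)\in\mathcal E\big),\qquad \psi^{\inf}=\mathbb P\big(\forall t\in[0,R]\ \exists s:(t,s)\in\mathcal E\big).\tag{4}$$

The set $\mathcal E$ is relatively open, and is stationary under diagonal shifts. Write
$$p_x=\mathbb P(x\in\mathcal E),\qquad r=r(x,x')=\mathbb EZ(x)Z(x'),\qquad \Gamma(z)=\sigma_V^2(z_1)+\sigma_V^2(z_2),$$
and let $\Sigma=\{x:|\tau(x)-\tau_u|\le2w\}$. On $\Sigma$, we have $\tau(x)\to1$ and $b(\tau(x))\sim m$ uniformly.

**Lemma 2.** *The following hold uniformly for $x,x'\in\Sigma$.*

(a) *If $|x-x'|\le S$, then $m^2(1-r)=\Gamma(x-x')+o(1)$ and $m^2(1-r)\le C_S|x-x'|^\gamma$.*

(b) *For a constant $\theta>0$,*
$$\mathbb P(x,x'\in\mathcal E)\le C(p_x+p_{x'})e^{-c_0|x-x'|^\theta}+Cp_xp_{x'}.$$

*Proof.* Write $\tau=\tau(x)$, $\tau'=\tau(x')$ and $d=q|x-x'|$. Stationarity of increments gives
$$2r\sqrt{v(\tau)v(\tau')}=v(q(s-t'))+v(q(s'-t))-v(q(s-s'))-v(q(t-t')).\tag{5}$$
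The pairs $(\tau,\tau')$ and $(q(s-t'),q(s'-t))$ have the same midpoint $\bar\tau$, and all four numbers lie within $d$ of it. For $d\le1/4$, Taylor's formula and Lemma 1(a) show that both $2\sqrt{v(\tau)v(\tau')}$ and $v(q(s-t'))+v(q(s'-t))$ equal $2v(\bar\tau)+O(d^2)$. Therefore
$$2(1-r)\sqrt{v(\tau)v(\tau')}=v(q(t-t'))+v(q(s-s'))+O(d^2).\tag{6}$$
Part (a) follows from (6), Lemma 1(d) and (2).

Part (b) is trivial for $|x-x'|<1$. For $|x-x'|\ge1$, we claim that
$$m^2(1-r)\ge c_0|x-x'|^\theta\qquad\text{or}\qquad |r|\le m^{-2},\tag{7}$$
where $\theta=2/K<\gamma$ and $K=2/\gamma+1/(1-\alpha')$.

By (6) and Lemma 1(b), there is a fixed $\eta>0$ such that $1-r\ge v(d)/4$ whenever $d\le\eta$. By (2) and Lemma 1(d), $m^2v(d)\ge c_0|x-x'|^\gamma$. This proves (7) for $d\le\eta$.

For bounded $d$, formula (5) and concavity give, uniformly,
$$r=\tfrac12\big(|1+d|^{2\alpha}+|1-d|^{2\alpha}\big)-d^{2\alpha}+o(1)\le(1+d^2)^\alpha-d^{2\alpha}+o(1).$$
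Here $(1+d^2)^\alpha-d^{2\alpha}<1$ for $d>0$. For $d\ge4$, the right side of (5) equals
$$\int_{qt}^{qs}\int_{qt'}^{qs'}v''(y'-y)\,dy'\,dy,$$
with $|y'-y|\ge d/2$ throughout. Thus $|r|\le Cd^{2\alpha'-2}$ by Lemma 1(a).

These two bounds show that $1-r\ge c_0$ for all $d\ge\eta$. If in addition $|r|>m^{-2}$, then $d\le Cm^{1/(1-\alpha')}$, so $|x-x'|=d/q\le Cm^K$. Hence $m^2(1-r)\ge c_0|x-x'|^\theta$, and (7) is proved.

In the first case of (7), put $\ell=\min(b(\tau),b(\tau'))\ge m$. We may assume $r>-1$, since otherwise the probability vanishes. Then
$$\mathbb P(x,x'\in\mathcal E)\le\mathbb P(Z(x)+Z(x')>2\ell)=\Psi\Big(\ell\sqrt{\tfrac2{1+r}}\Big)\le\Psi(\ell)e^{-m^2(1-r)/4},$$
and $\Psi(\ell)\le p_x+p_{x'}$.

In the second case, the joint density of $Z(x),Z(x')$ is at most $C\exp\big(-\frac{y^2+y'^2}{2(1+|r|)}\big)$. Therefore
$$\mathbb P(x,x'\in\mathcal E)\le C\,\Psi\Big(\frac{b(\tau)}{\sqrt{1+|r|}}\Big)\Psi\Big(\frac{b(\tau')}{\sqrt{1+|r|}}\Big)\le Cp_xp_{x'}.$$
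The last step uses (1), since $\ell/\sqrt{1+|r|}\ge\ell-1/\ell$ when $\ell\sim m$. ∎

## 4. First moments

**Lemma 3.** *The probability that $\mathcal E$ contains a point $x=(t,s)$ with $t\le R$ and $|\tau(x)-\tau_u|>w$ is $o((1+R)M)$.*

*Proof.* Cover $[0,T_u]$ by at most $1+R$ intervals of length $n$. By stationarity and (3), it suffices to show that the field
$$Y(t,\tau)=\frac{X(n(t+\tau))-X(nt)}{u(1+\kappa\tau^\beta)},\qquad t\in[0,1],\quad \tau>0,\quad|\tau-\tau_u|>w,$$
exceeds $1$ with probability $o(\Psi(m))$.

By (2), the processes $X(y\,\cdot)/\sigma(y)$, $y>0$, form a Hölder family on $[0,1]$. Hence $\mathbb E\sup_{[0,y]}|X|\le C\sigma(y)$. Splitting according to $2^{j-1}\le1+\tau<2^j$ gives
$$\mathbb E\sup|Y|\le\frac Cu\sum_{j\ge1}2^{-j\beta}\sigma(2^jn)\le\frac{C\sigma(n)}u\sum_{j\ge1}2^{-j(\beta-\alpha')}\le\frac Cm.$$
The variance of $Y(t,\tau)$ is $b(\tau)^{-2}$. By Borell–TIS and Lemma 1(c),
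$$\mathbb P(\sup Y>1)\le\exp\big(-\tfrac12(m-C)^2(1+\lambda w^2/2)\big).$$
This is $o(\Psi(m))$, because $m^2w^2=m^{4/3}$ dominates $m$. ∎

Fix an integer $S\ge1$. A **block** is a square
$$[kS,(k+1)S)\times[jS,(j+1)S),\qquad k,j\in\{0,1,2,\dots\},$$
that meets the strip $|\tau(x)-\tau_u|\le w$. The blocks with a given $k$ form a **row**, and every row is a diagonal translate of row $0$. Let $\mathcal J$ be the set of indices $j$ in row $0$. Since $q=o(w)$, all points of the domain within bounded distance of a block lie in $\Sigma$.

**Lemma 4.** *Fix $a\in[0,S]^2$ and nonempty compact sets $I,J\subset[0,S]$. Put $x_j=a+(0,jS)$. Then*
$$\sum_{j\in\mathcal J}\mathbb P(\exists z_1\in I\ \exists z_2\in J:x_j+z\in\mathcal E)\sim\mathcal H(I)\mathcal H(J)\frac MS.$$
*The same holds with $\forall z_1\in I$ in place of $\exists z_1\in I$, and $\mathcal H^{\inf}(I)$ in place of $\mathcal H(I)$.*

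*Proof.* Let $F$ be $\max_I\max_J$ in the first case and $\min_I\max_J$ in the second. Let $H_F$ be the corresponding product of constants.

*A constant level.* Take any $x=x_{j(u)}$ with $j(u)\in\mathcal J$, and any level $\ell\sim m$. For $z\in[0,S]^2$ write
$$Z(x+z)=r_zZ(x)+\zeta(z),\qquad r_z=r(x,x+z).$$
The field $\zeta$ is independent of $Z(x)$, and $r_z\to1$ uniformly. Put
$$\chi(z)=\frac{\ell\zeta(z)-\ell^2(1-r_z)}{r_z}.$$
Then $Z(x+z)>\ell$ if and only if $Z(x)>\ell-\chi(z)/\ell$. This gives the exact identity
$$\mathbb P\big(F(Z(x+\cdot))>\ell\big)=\mathbb E\,\Psi\big(\ell-F(\chi)/\ell\big).\tag{8}$$

We have $\zeta(0)=0$ and
$$\mathbb E\big(\ell\zeta(z)-\ell\zeta(z')\big)^2=2\ell^2\big(1-r(x+z,x+z')\big)-\ell^2(r_z-r_{z'})^2.$$
By Lemma 2(a), this tends to $2\Gamma(z-z')$ and is at most $C_S|z-z'|^\gamma$. So the fields $\ell\zeta$ form a Hölder family with convergent covariances. Also $\ell^2(1-r_z)\to\Gamma(z)$ uniformly.

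It follows that $\chi$ converges weakly in $C([0,S]^2)$ to $W_1(z_1)+W_2(z_2)$, where $W_1,W_2$ are independent copies of $W$. Moreover, $\mathbb Ee^{4\sup|\chi|}$ stays bounded. By (1), (8) and uniform integrability,
$$\frac{\mathbb P(F(Z(x+\cdot))>\ell)}{\Psi(\ell)}\to\mathbb Ee^{F(W_1+W_2)}=H_F.\tag{9}$$

*Summing over the row.* Let $b_j^-$ and $b_j^+$ be the minimum and maximum of $b(\tau(\cdot))$ on $x_j+[0,S]^2$. Since $j(u)$ and $\ell$ were arbitrary in (9), the $j$th probability in the lemma lies between $(H_F+o(1))\Psi(b_j^+)$ and $(H_F+o(1))\Psi(b_j^-)$, uniformly in $j$.

For either sign, Lemma 1(c) gives, uniformly in $j$,
$$\Psi(b_j^\pm)=(1+o(1))\Psi(m)e^{-(\lambda+o(1))y_j^2/2},\qquad y_j=m(qSj-\tau_u)+O_S(mq).$$
The points $m(qSj-\tau_u)$ have spacing $mqS\to0$ and fill $[-mw,mw]$ up to $o(1)$, where $mw\to\infty$. Dominated convergence for these Riemann sums yields
$$\sum_{j\in\mathcal J}\Psi(b_j^\pm)\sim\frac{\Psi(m)}{mqS}\int_{\mathbb R}e^{-\lambda y^2/2}\,dy\sim\frac MS.\qquad∎$$

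Since $\mathcal E$ is open, an existential quantifier over a half-open interval gives the same event as one over its closure. So Lemma 4 applies to half-open squares too.

## 5. The counting inequality

Let $\nu$ be the number of blocks that contain a point of $\mathcal E$ with $t\le R$.

**Proposition 5.** *There are numbers $\varepsilon_S$, tending to $0$ as $S\to\infty$, such that whenever $(1+R)M\to0$,*
$$\limsup_{u\to\infty}\frac{\mathbb E(\nu-1)^+}{(1+R)M}\le\varepsilon_S.$$

*Proof.* Let $N=\lfloor R\rfloor+1$, and let $D$ be the part of the union of the blocks where $t<N$. It is a disjoint union of half-open unit squares with integer corners, which we call **cells**. Fix $\delta\in\{1/2,1/4,\dots\}$ and put $G=D\cap\delta\mathbb Z^2$. Define:

* $U$, the number of cells that meet $\mathcal E$ but not $\mathcal E\cap G$;
* $\Pi$, the number of ordered pairs of points of $\mathcal E\cap G$ in different blocks.

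If $\nu'$ blocks meet $\mathcal E\cap G$, then $\nu\le\nu'+U$ and $(\nu'-1)^+\le\nu'(\nu'-1)\le\Pi$. Therefore
$$(\nu-1)^+\le U+\Pi.\tag{10}$$

*Missed cells.* The probability that a cell contributes to $U$ is the probability that it meets $\mathcal E$, minus the probability that it meets $\mathcal E\cap G$. Group the cells by the value of $(t,\,s\bmod S)$ at their lower left corner. There are $NS$ classes, each consisting of one cell from every block of a row.

Apply Lemma 4 to each class twice, with $I=J=[0,1]$ and with $I=J=\delta\mathbb Z\cap[0,1)$. Up to diagonal shifts only finitely many offsets $a$ occur, so the errors are uniform. We obtain
$$\mathbb EU=(e(\delta)+o(1))NM,\qquad e(\delta)=\mathcal H([0,1])^2-\mathcal H(\delta\mathbb Z\cap[0,1))^2.\tag{11}$$
By continuity of $W$ and monotone convergence, $e(\delta)\to0$ as $\delta\to0$.

*Pairs.* Group the points of $G$ by $(t,\,s\bmod S)$ in the same way. There are $NS/\delta^2$ classes. By Lemma 4 with $I=J=\{0\}$, the sum of $p_x$ over each class is at most $2M/S$.

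For $z\in\delta\mathbb Z^2$, let $G_z$ be the set of $x\in G$ such that $x+z$ lies in $G$ but in a different block. For such $x=(t,s)$, at least one of the following holds.

* A multiple of $S$ in $(0,N)$ separates $t$ from $t+z_1$. This allows at most $(N/S)|z|/\delta$ of the $N/\delta$ values of $t$.
* A multiple of $S$ separates $s$ from $s+z_2$. This allows at most $|z|/\delta$ of the $S/\delta$ residues of $s$.

So $G_z$ meets at most a fraction $2|z|/S$ of the classes. Hence
$$\sum_{x\in G}p_x\le\frac{2NM}{\delta^2},\qquad \sum_{x\in G_z}p_x\le\frac{4|z|NM}{S\delta^2}.$$
Lemma 2(b) and symmetry now give
$$\mathbb E\Pi\le C\sum_{z\in\delta\mathbb Z^2}e^{-c_0|z|^\theta}\sum_{x\in G_z}p_x+C\Big(\sum_{x\in G}p_x\Big)^2\le C_\delta NM\Big(\frac1S+NM\Big).\tag{12}$$

Since $N\le1+R$ and $NM\to0$, (10)–(12) prove the bound with $\varepsilon_S=\inf_\delta\big(e(\delta)+C_\delta/S\big)$. This tends to $0$ as $S\to\infty$. ∎

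## 6. Proof of the theorem

Put $h_S=\mathcal H([0,S])/S$. Since $\mathbf 1_{\{\nu\ge1\}}=\nu-(\nu-1)^+$, formula (4) and Lemma 3 give
$$\psi^{\sup}=\mathbb E\nu-\mathbb E(\nu-1)^++o((1+R)M).\tag{13}$$

**The supremum for fixed $R=\rho$.** Take $S>\rho$, so that only row $0$ is involved. Lemma 4 gives $\mathbb E\nu/M\to\mathcal H([0,\rho])h_S$. By (13) and Proposition 5,
$$\limsup_{u\to\infty}\big|\psi^{\sup}/M-\mathcal H([0,\rho])h_S\big|\le(1+\rho)\varepsilon_S.\tag{14}$$
Taking $\rho=0$ shows that $|h_S-h_{S'}|\le\varepsilon_S+\varepsilon_{S'}$. Thus $h_S$ has a finite limit $\mathcal H$ along the integers. It has the same limit along the reals, because $\mathcal H([0,S])$ is monotone in $S$. Letting $S\to\infty$ in (14) gives
$$\psi^{\sup}/M\to\mathcal H([0,\rho])\,\mathcal H.$$

**Positivity of $\mathcal H$.** Take $S=1$, and let $L$ count the $j\in\mathcal J$ with $(0,j)\in\mathcal E$. Lemma 4 gives $\mathbb EL\sim M$, and Lemma 2(b) then gives $\mathbb EL^2\le CM$. Hence
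$$\mathbb P(Q(0)>u)\ge\mathbb P(L>0)\ge\frac{(\mathbb EL)^2}{\mathbb EL^2}\ge c_0M.$$
Since $\mathbb P(Q(0)>u)/M\to\mathcal H$, we conclude that $\mathcal H>0$.

**The infimum for fixed $R=\rho$.** Again take $S>\rho$. Say that a set *covers* if, for every $t\in[0,\rho]$, it contains a point $(t,s)\in\mathcal E$. Let $\mathcal A$ be the event that the union of the blocks covers, and let $\mu\le\nu$ count the blocks that cover on their own. Then
$$|\mathbf 1_{\mathcal A}-\mu|\le(\nu-1)^+.$$
Indeed, if $\mu\ge1$, the left side is $\mu-1$. If $\mu=0$ and $\mathcal A$ occurs, then $\nu\ge2$.

By (4) and Lemma 3, $\psi^{\inf}=\mathbb P(\mathcal A)+o(M)$. By Lemma 4, $\mathbb E\mu/M\to\mathcal H^{\inf}([0,\rho])h_S$. Applying Proposition 5 and letting $S\to\infty$ gives
$$\psi^{\inf}/M\to\mathcal H^{\inf}([0,\rho])\,\mathcal H.$$

**The case $R\to\rho<\infty$.** Both probabilities are monotone in $R$. Both $\mathcal H([0,\rho])$ and $\mathcal H^{\inf}([0,\rho])$ are positive, and they are continuous in $\rho\ge0$ by dominated convergence. Squeezing $R$ between $(\rho-\epsilon)^+$ and $\rho+\epsilon$ and letting $\epsilon\to0$ proves part 1.

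**The case $R\to\infty$, $RM\to0$.** The region $t\le R$ contains $\lfloor R/S\rfloor$ full rows and meets at most one more. By stationarity and Lemma 4,
$$\mathbb E\nu\sim\frac RS\,\mathcal H([0,S])^2\,\frac MS=h_S^2RM.$$
By (13) and Proposition 5,
$$\limsup_{u\to\infty}\big|\psi^{\sup}/(RM)-h_S^2\big|\le\varepsilon_S.$$
Letting $S\to\infty$ proves part 2. ∎

## References

The proof uses only the textbook facts stated in Section 2. The research papers are cited for credit.

* [AT] R. J. Adler, J. E. Taylor, *Random Fields and Geometry*, Springer, 2007.
* [BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1989.
* [DHL] K. Dębicki, E. Hashorva, P. Liu, Uniform tail approximation of homogenous functionals of Gaussian fields, *Adv. Appl. Probab.* 49 (2017).
* [DK] K. Dębicki, K. M. Kosiński, On the infimum attained by the reflected fractional Brownian motion, *Extremes* 17 (2014).
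* [DL] K. Dębicki, P. Liu, Extremes of stationary Gaussian storage models, arXiv (2015); *Extremes* 19 (2016).
* [Di] A. B. Dieker, Extremes of Gaussian processes over an infinite horizon, *Stochastic Process. Appl.* 115 (2005).
* [HP] J. Hüsler, V. I. Piterbarg, Extremes of a certain class of Gaussian processes, *Stochastic Process. Appl.* 83 (1999).
* [LLR] M. R. Leadbetter, G. Lindgren, H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
* [Pi] J. Pickands III, Upcrossing probabilities for stationary Gaussian processes, *Trans. Amer. Math. Soc.* 145 (1969).
* [P1] V. I. Piterbarg, *Asymptotic Methods in the Theory of Gaussian Processes and Fields*, AMS, 1996.
* [P2] V. I. Piterbarg, Large deviations of a storage process with fractional Brownian motion as input, *Extremes* 4 (2001).
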